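# Sharp rates for quadratic functionals of sparse correlation matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax risk, up to absolute constants, for estimating the sum of squared correlations of a Gaussian vector over an $\ell_q$ ball. The result holds for every sample size $n$, dimension $p$, radius $R$ and exponent $q\in[0,2)$. Matching bounds were previously known when the effective sparsity $Rn^{q/2}$ is polynomially smaller than $\sqrt p$. We show that the rate changes form at $Rn^{q/2}\asymp p$, and that beyond this point the known bound for thresholding can be improved by a power of $n$. The rate is the same when the means and variances are unknown. We also find the price of not knowing $(q,R)$, which is to replace $p$ by $p\sqrt{\log p}$, and we compute the exact minimax constant in ultra-high dimensions.

## 1. Introduction

Many high-dimensional procedures depend on a covariance matrix only through its Frobenius norm. When the variances equal one, the unknown part of the squared norm is
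$$Q(\Sigma)=\sum_{i\ne j}\sigma_{ij}^2 .$$
Fan, Rigollet and Wang (2015), henceforth FRW, studied its estimation from $n$ Gaussian vectors in $\mathbb R^p$ under the constraint $\sum_{i\ne j}|\sigma_{ij}|^q\le R$. Up to a remainder that is polynomially small in $p$, their thresholding estimator has mean squared error at most of order
$$\frac{R^2}{n}\vee R^2\Big(\frac{\log p}{n}\Big)^{2-q}.\tag{1.1}$$
They proved this optimal when $R\ge1$, $R^2n^q<p^\alpha$ for a fixed $\alpha<1$, and the second term of (1.1) is at most one.

The theory is more complete for a sparse mean vector in $\mathbb R^d$. Following Cai and Low (2005), Collier, Comminges and Tsybakov (2017) obtained nonasymptotic rates with a transition at sparsity $\sqrt d$. The nonparametric part of our rate has the form they found, with $d=p^2$. Wang, Yang and Tsybakov (2024) allow correlated Gaussian noise. Logarithmic costs of adaptation were established by Efromovich and Low (1996) and Cai and Low (2006). For linear functionals, Collier et al. (2018) showed that adaptation replaces $d$ by $d\log d$. These results do not apply to sample covariances, whose errors are non-Gaussian and have a dependence governed by $\Sigma$ itself. Moreover, the operator norm of $\Sigma$ may grow with $R$.

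For covariance matrices, the closest other work concerns testing. Without sparsity, Chen, Zhang and Zhong (2010) and Cai and Ma (2013) analyzed unbiased estimators of $\|\Sigma-I_p\|_{\mathsf F}^2$. The latter paper shows that the squared separation $p/n$ is optimal when $p/n$ is bounded. Cai and Wu (2020) treat row-sparse alternatives in operator norm. Chen, Guo and Qiu (2019) and Chen, Qiu and Zhang (2023) study asymptotic detection boundaries for rare and weak covariance signals. To our knowledge, the minimax risk for $Q$ over the full scale of $\ell_q$ balls has remained open.

We find this risk for all values of the parameters, together with the optimal adaptive rate and, in one asymptotic regime, the exact constant. The upper bounds select entries on one part of the sample and estimate their squares on the rest. The lower bounds use a signed random graph of bounded degree, built one edge at a time.

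Section 2 describes two situations outside the earlier theory. Section 3 establishes the minimax rate. Section 4 treats adaptation, the exact constant, unknown variances and relative error. The remaining proofs are in the Appendix.

*Notation.* For a matrix $M$, we write $\|M\|$, $\|M\|_{\mathsf F}$ and $|M|$ for its operator norm, Frobenius norm and determinant, and $\langle\cdot,\cdot\rangle$ is the trace inner product. A *pair* is an ordered pair $u=(i,j)$ with $i\neq j$. For a set $S$ of pairs, $M_S$ agrees with $M$ on $S$ and vanishes elsewhere. We put $Q_S=\sum_{u\in S}\sigma_u^2$ and $Q=Q(\Sigma)$. For a random variable, $\|\xi\|_y=(\mathbb E|\xi|^y)^{1/y}$. The constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, are absolute. In particular, they do not depend on $q$. We use the convention $0^0=0$.

## 2. Two motivating examples

Both applications below were considered by FRW, whose lower bound requires $R^2n^q<(p-1)/2$.

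### 2.1. Two-sample testing

The critical value of the test of Bai and Saranadasa (1996) requires an estimate of $\|\Sigma\|_{\mathsf F}^2$ with small relative error. A basic sparse model is a tridiagonal correlation matrix with a fixed nonzero correlation between neighbors. It needs $R$ of order $p$ for every $q$, far outside the range above.

### 2.2. Testing factor pricing models

The test of Pesaran and Yamagata (2012) is calibrated by the sum of squared residual correlations. For the 276 stocks analyzed by FRW, the range above allows at most five correlated pairs of stocks when $q=0$. The residual variances are also unknown.

## 3. Optimal estimation of quadratic functionals

Let $X_1,\dots,X_n$ be i.i.d. $\mathcal N(0,\Sigma)$, with $n\ge1$ and $p\ge2$, and let
$$\mathcal F_q(R)=\Big\{\Sigma\succeq0:\ \operatorname{diag}(\Sigma)=I_p,\ \sum_{i\ne j}|\sigma_{ij}|^q\le R\Big\},\qquad q\in[0,2).$$
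We always take $0<R\le p^2$, and $R\ge2$ if $q=0$. This loses nothing: a larger $R$ gives the same class, and $\mathcal F_0(R)=\{I_p\}$ for $R<2$. Define
$$b=1\wedge(R/2)^{1/q},\qquad K=Rb^{2-q},\qquad s=Rn^{q/2},$$
with $b=1$ if $q=0$. Thus $K=R$ if $R\ge2$, and $K=2b^2$ otherwise. On the class, $|\sigma_u|\le b$ and $Q\le K\le R$. The definitions also give $K^{q/2}\le R$ and
$$\begin{aligned}s\ge2&\ \Longrightarrow\ b\ge n^{-1/2},\quad K\ge s/n,\\ s<2&\ \Longrightarrow\ b<n^{-1/2},\quad K\le s/n,\quad R=2b^q.\end{aligned}\tag{3.1}$$
For a real number $P\ge p$, set
$$L(P)=\log\Big(e+\frac Ps\Big),\qquad \Delta(P)=R\Big(\frac{L(P)}n\Big)^{1-q/2}\wedge\frac Pn=\frac{sL(P)^{1-q/2}\wedge P}{n},$$
$$\psi_{n,P}(q,R)=K^2\wedge\Big\{\frac{K+K^2}{n}+\Delta(P)^2\Big\}.\tag{3.2}$$

For $n\ge3$, take three disjoint blocks of $N=\lfloor n/3\rfloor\ge n/5$ observations. Let $\hat\Sigma,\hat\Sigma',\hat\Sigma''$ be the averages of $X_kX_k^\top$ over these blocks. Put
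$$\tau_t=100\sqrt{t/n},\qquad S_t=\{u:|\hat\sigma_u|\ge\tau_t\},\qquad T(S)=\sum_{u\in S}\hat\sigma'_u\hat\sigma''_u .$$
In particular, $S_0$ contains all pairs. If $n\le2$ or $K\le\Delta(p)$, let $\hat Q^*=0$. Otherwise, let $\hat Q^*=T(S_0)$ when $\Delta(p)=p/n$, and $\hat Q^*=T(S_{L(p)})$ when $\Delta(p)<p/n$.

**Theorem 3.1.** *For all $n,p,q,R$,*
$$\sup_{\Sigma\in\mathcal F_q(R)}\mathbb E_\Sigma(\hat Q^*-Q)^2\le C\,\psi_{n,p}(q,R).$$

The proof is in Appendix B. No estimator does better.

**Theorem 3.2.** *For all $n,p,q,R$,*
$$\inf_{\hat Q}\sup_{\Sigma\in\mathcal F_q(R)}\mathbb E_\Sigma(\hat Q-Q)^2\ge c\,\psi_{n,p}(q,R),$$
*where $\hat Q$ ranges over all measurable functions of the sample.*

We comment on these results before giving the proof.

1. For $R\ge2$, the minimax risk is of order
$$\frac{R^2}n+\begin{cases}R^2\Big(\dfrac{\log(e+p/(Rn^{q/2}))}{n}\wedge1\Big)^{2-q},&Rn^{q/2}\le p,\\[2mm] p^2/n^2,&Rn^{q/2}>p.\end{cases}$$
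If $\log p\le n$, the rate (1.1) is therefore optimal whenever $s\le p^\alpha$ for a fixed $\alpha<1$. FRW needed $s<p^{\alpha/2}$ and a bounded nonparametric term.

2. Fix $q\in(1,2)$ and $R=2$, and let $p=n^\beta$. The minimax risk is of order $n^{-1}$ for $\beta\le1/2$, $n^{2\beta-2}$ for $1/2\le\beta\le q/2$, and $(\log n/n)^{2-q}$ for $\beta>q/2$. The bound (1.1) is too large by a power of $n$ for every $\beta<q/2$. The earlier lower bound applies only for $\beta>q$.

3. The lower bound $R^2/n$ of FRW requires $R$ to stay away from zero, since for small $R$ the zero estimator has risk at most $K^2=4(R/2)^{4/q}$. Formula (3.2) covers small radii as well.

The main step in the proof is a constrained risk inequality in the style of Brown and Low (1996). Its parameter $x$ will be used again in Section 4.

**Proposition 3.1.** *Let $1\le x\le n\wedge p^2$. Every estimator $\hat Q$ satisfies*
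$$\sup_{\Sigma\in\mathcal F_q(R)}\{\mathbb E_\Sigma(\hat Q-Q)^2\}^{1/2}+e^{x/8}\{\mathbb E_{I_p}\hat Q^2\}^{1/2}\ge\frac{K\wedge\Delta(p\sqrt x)}{3600}.$$

*Proof.* Put $P=p\sqrt x$ and
$$a_0=b\wedge\sqrt{L(P)/n},\qquad k_1=\frac{R}{2a_0^q}\ge1,\qquad k_0=k_1\wedge P,\qquad w=\frac P{k_0}\ge1.$$
We claim that
$$na_0^2\le\log(e+w),\qquad 2k_0a_0^2\ge K\wedge\Delta(P).\tag{3.3}$$
If $s<2$, then (3.1) gives $a_0=b<n^{-1/2}$ and $k_1=1$, and both claims follow. If $s\ge2$, then $a_0\ge n^{-1/2}$, so $k_0\le s$ and $na_0^2\le L(P)\le\log(e+w)$. In addition, $2k_1a_0^2=K\wedge R(L(P)/n)^{1-q/2}$ and $2Pa_0^2\ge P/n$. This proves (3.3).

We apply Lemma A.1 with
$$a=a_0/10,\qquad k=\lceil k_0/36\rceil\le k_0,\qquad D=\lceil k_0/(3p)\rceil .$$
To check its conditions, let $m=\lfloor p/2\rfloor\ge p/3$. Since $k_0\le p^2$, we have $D\le m$. Also $k-1<k_0/36\le mD/4$. If $D=1$, then $aD\le1/10$. If $D\geq2$, then $D\le k_0/p=\sqrt x/w$, and hence
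$$a_0^2D^2\le\frac xn\cdot\frac{\log(e+w)}{w^2}\le2 .$$
So $aD\le1/2$ in both cases.

The prior of the lemma is supported on $\mathcal F_q(R)$, because $2ka^q\le2k_1a_0^q=R$. On its support, $Q$ equals $Q_1=2ka^2\ge\{K\wedge\Delta(P)\}/3600$. With $\nu=na^2$, the inequality $z\le e^{z/2}$ and (3.3) give
$$\nu e^\nu\le e^{na_0^2}/100\le4w/100 .$$
Therefore $12k\nu e^\nu/p\le\sqrt x/2$, and the mixture satisfies $1+\chi^2\le e^{x/4}$. Writing $\bar{\mathbb E}$ for expectation under the mixture, the Cauchy–Schwarz inequality yields
$$Q_1\le\bar{\mathbb E}|\hat Q-Q_1|+\bar{\mathbb E}|\hat Q|\le\{\bar{\mathbb E}(\hat Q-Q_1)^2\}^{1/2}+e^{x/8}\{\mathbb E_{I_p}\hat Q^2\}^{1/2}.\qquad\square$$

*Proof of Theorem 3.2.* Since $I_p\in\mathcal F_q(R)$, Proposition 3.1 with $x=1$ gives the lower bound $c\{K\wedge\Delta(p)\}^2$. It remains to obtain $c\{K^2\wedge(K+K^2)/n\}$.

We use Le Cam's bound. Suppose $Q$ takes constant values $Q_0,Q_1$ under two priors whose sample mixtures are at total variation distance $\mathsf{TV}$. Then the maximal risk is at least
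$$\tfrac14(Q_1-Q_0)^2(1-\mathsf{TV}).\tag{3.4}$$
This follows by integrating $(\hat Q-Q_0)^2+(\hat Q-Q_1)^2\ge(Q_1-Q_0)^2/2$ against the minimum of the two densities.

We duplicate coordinates, as FRW do. Let $k=1\vee\lfloor\sqrt R/2\rfloor$, so that $2k\le p$ and $k^2b^2\ge K/16$. Take two standard normal variables with correlation $\theta\in(0,b/2]$. Repeat each $k$ times and append $p-2k$ independent standard normal variables. The covariance matrix lies in $\mathcal F_q(R)$. Indeed, if $R\ge2$, it has $2k(2k-1)\le R$ nonzero off-diagonal entries. If $R<2$, then $k=1$ and $2\theta^q\le R$.

Compare $\theta_0=b/2$ with $\theta_1=b/2-\delta$, where $\delta=(b\wedge n^{-1/2})/4$. The ratios $\mu_\pm=(1\pm\theta_1)/(1\pm\theta_0)$ satisfy $|\mu_\pm-1|\le2\delta\le1/2$. The Kullback–Leibler divergence between the two samples is therefore
$$\frac n2\sum_\pm(\mu_\pm-1-\log\mu_\pm)\le4n\delta^2\le\frac14,$$
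and Pinsker's inequality gives $\mathsf{TV}\le1/2$. The two values of $Q$ differ by
$$2k^2\delta(b-\delta)\ge k^2b\delta\ge\frac K{64}\Big(1\wedge\frac1{b\sqrt n}\Big).$$
Since $K^2/b^2\ge(K+K^2)/2$, the bound (3.4) completes the proof. $\square$

## 4. Extensions

### 4.1. Optimal adaptation to sparsity

The estimator $\hat Q^*$ depends on $(q,R)$. We remove this dependence by penalized maximization, a device used by Laurent and Massart (2000) and Cai and Low (2006). Let
$$x=\log(ep),\qquad\bar p=p\sqrt x,\qquad J=\lfloor x\rfloor .$$
For a sufficiently large absolute constant $C_0$, define
$$\lambda_t=\frac{C_0\sqrt{x(|S_t|+x)}+pe^{-t}}{n},\qquad \hat Q_{\rm ad}=\max_{t=0,1,\dots,J}\{T(S_t)-\lambda_t\}_+ .$$

**Theorem 4.1.** *Assume $n\ge3\vee\log(ep)$. For all $q,R$,*
$$\sup_{\Sigma\in\mathcal F_q(R)}\mathbb E_\Sigma(\hat Q_{\rm ad}-Q)^2\le C\{\psi_{n,\bar p}(q,R)+n^{-2}\}.$$
*The term $n^{-2}$ can be dropped when $s\ge2$.*

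**Theorem 4.2.** *Assume $n\ge\log(ep)$. If an estimator satisfies $\mathbb E_{I_p}\hat Q^2\le p/n^2$, then for all $q,R$,*
$$\sup_{\Sigma\in\mathcal F_q(R)}\mathbb E_\Sigma(\hat Q-Q)^2\ge c\,\psi_{n,\bar p}(q,R).$$

Both theorems are proved in Appendix C. They have two consequences.

1. On $\mathcal F_1(2/\sqrt n)$, where $s=2$, the minimax risk is at most $4/n^2$. So every estimator either loses a factor $p/4$ on this class, or has risk at least $c\psi_{n,\bar p}$ on every class. In contrast, $\psi_{n,\bar p}\le\log(ep)\,\psi_{n,p}$. In this sense $\psi_{n,\bar p}$ is the optimal adaptive rate.

2. No estimator attains the minimax rate on all classes at once. In Remark 2 of Section 3, the ratio $\psi_{n,\bar p}/\psi_{n,p}$ has order $\log p$ for $1/2<\beta<q/2$. The ratio is bounded for $s\le p^\alpha$ with $\alpha<1$ fixed, which explains why no cost appears in the range studied by FRW.

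### 4.2. The exact constant in ultra-high dimensions

When $p$ grows faster than every power of $Rn$ and the nonparametric term dominates, the risk can be determined to first order.

**Theorem 4.3.** *Fix $q\in(0,2)$. Let $n\to\infty$, with $p=p_n$ and $R=R_n\ge2$ such that*
$$\log(Rn)=o(\log p),\qquad\log p=o(n),\qquad n(\log p/n)^{2-q}\to\infty .$$
*Then*
$$\inf_{\hat Q}\sup_{\Sigma\in\mathcal F_q(R)}\mathbb E_\Sigma(\hat Q-Q)^2=(1+o(1))\,4^{1-q}R^2\Big(\frac{\log p}n\Big)^{2-q}.$$

The third condition follows from the first two when $q\ge1$. The estimator, given in Appendix D, selects at a level close to $2\sqrt{\log p/n}$, the size of the largest null sample correlation [Cai and Jiang (2011)]. It then adds half of the largest possible bias. We do not determine the constant when $p$ is polynomial in $n$.

### 4.3. Unknown variances and relative error

We now return to the two examples of Section 2.

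**Proposition 4.1.** *Suppose the observations are i.i.d. $\mathcal N(\mu,\Theta\Sigma\Theta)$, where $\Sigma\in\mathcal F_q(R)$, and $\mu\in\mathbb R^p$ and the positive diagonal matrix $\Theta$ are arbitrary and unknown. The minimax risk for $Q(\Sigma)$ is still of order $\psi_{n,p}(q,R)$.*

The proof is in Appendix B. FRW also raised the question of relative error under sparsity. For the classes $\mathcal F_q(R)$, the answer is as follows.

**Corollary 4.1.** *For all $n,p,q,R$,*
$$\inf_{\hat F}\sup_{\Sigma\in\mathcal F_q(R)}\mathbb E_\Sigma\Big(\frac{\hat F}{\|\Sigma\|_{\mathsf F}^2}-1\Big)^2\asymp\frac{\psi_{n,p}(q,R)}{p^2}\wedge\frac1n .$$

*Proof.* We have $\|\Sigma\|_{\mathsf F}^2=p+Q$. The estimator $p+\hat Q^*$ attains the first term. By (B.5), $p+T(S_0)$ attains the second; for $n\le2$, use zero instead. If $R\le p$, then $p+Q\le2p$ and Theorem 3.2 gives the lower bound. If $R>p$, restrict to $\mathcal F_q(p)$ and use $\psi_{n,p}(q,p)\ge p^2/n$. $\square$

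## Appendix A. A $\chi^2$ bound for random signed graphs

**Lemma A.1.** *Let $m=\lfloor p/2\rfloor$. Suppose the integers $k,D\ge1$ and the number $a>0$ satisfy $D\le m$, $k-1\le mD/4$ and $aD\le1/2$. There is a prior on correlation matrices with exactly $2k$ nonzero off-diagonal entries, all equal to $\pm a$, whose sample mixture $\bar{\mathbb P}^n$ satisfies*
$$1+\chi^2(\bar{\mathbb P}^n,\mathbb P_{I_p}^n)\le\exp\{(12k\nu e^\nu/p)^2\},\qquad\nu=na^2 .$$

*Proof.* Start from the $m\times m$ zero matrix $B_0$. Call a cell *available* if it is zero and its row and its column each have fewer than $D$ nonzero entries. For $0\le l<k$, obtain $B_{l+1}$ from $B_l$ by choosing an available cell uniformly and filling it with $\pm a$, using an independent uniform sign.

Before each step, at most $(k-1)/D\le m/4$ rows are saturated, and likewise for columns. So at least $(3m/4)^2-m^2/4\ge m^2/4$ cells are available. Put $B=B_k$ and
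$$\Sigma=I_p+A,\qquad A=\begin{pmatrix}0&B\\B^\top&0\end{pmatrix},$$
adding a zero row and column to $A$ if $p$ is odd. All absolute row and column sums of each $B_l$ are at most $1/2$. Hence $\|B_l\|\le1/2$, and $\Sigma$ is positive definite.

Let $(A',B')$ be an independent copy of $(A,B)$. Since $\|A\|,\|A'\|\le1/2$, Gaussian integration, as in Lemma A.1 of FRW, gives
$$1+\chi^2=\mathbb E|I-AA'|^{-n/2}=\mathbb E|I-BB'^\top|^{-n}.$$
Fix $B'$ and $B_l$, and let $M=B'^\top(I-B_lB'^\top)^{-1}$. By the Neumann series, the inverse has operator norm and absolute column sums at most $4/3$. Thus
$$\max_{i,j}|M_{ji}|\le4a/3,\qquad\|M\|_{\mathsf F}^2\le16ka^2/9 .$$
By the rank-one determinant formula, filling cell $(i,j)$ with $\pm a$ multiplies $|I-B_lB'^\top|$ by $1\mp aM_{ji}$. For $|z|\le1/3$, Taylor's formula gives
$$0\le g(z):=\frac{(1-z)^{-n}+(1+z)^{-n}}2-1\le\frac{n(n+1)z^2}{2(1-|z|)^{n+2}}\le\frac94n^2z^2e^{3n|z|/2}.$$
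Here $|aM_{ji}|\le4a^2/3\le1/3$. Consequently, one step multiplies $|I-B_lB'^\top|^{-n}$ by a factor with conditional mean at most
$$1+\frac4{m^2}\sum_{i,j}g(aM_{ji})\le1+\frac{16k\nu^2e^{2\nu}}{m^2}.$$
Iterating over the $k$ steps and using $m\ge p/3$ proves the lemma. $\square$

## Appendix B. Proofs of Theorem 3.1 and Proposition 4.1

Let $\Xi$ be the error of the empirical covariance matrix of $N$ i.i.d. $\mathcal N(0,\Omega)$ vectors. For a fixed matrix $G$, the variable $\langle G,\Xi\rangle$ has the law of $\sum_l\gamma_l(\zeta_l^2-1)$ with $\zeta_l$ i.i.d. standard normal. The weights are the eigenvalues of $\Omega^{1/2}(G+G^\top)\Omega^{1/2}/(2N)$, each repeated $N$ times.

Since $\log\mathbb Ee^{z(\zeta^2-1)}\le z^2/(1-2|z|)$ for $|z|<1/2$, Chernoff's method shows that this sum exceeds $2|\gamma|_2\sqrt y+2|\gamma|_\infty y$ in absolute value with probability at most $2e^{-y}$. This is the argument of Laurent and Massart (2000, Lemma 1). In particular, for $y\ge2$,
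$$\mathbb E\langle G,\Xi\rangle^2\le\frac{2\|\Omega\|^2\|G\|_{\mathsf F}^2}N,\qquad\|\langle G,\Xi\rangle\|_y\lesssim\|\Omega\|\|G\|_{\mathsf F}\Big(\sqrt{\frac yN}+\frac yN\Big).\tag{B.1}$$
For a single entry of $\hat\Sigma$, the weights are $(\sigma_u\pm1)/(2N)$. Hence, for $y>0$,
$$\mathbb P\Big(|\hat\sigma_u-\sigma_u|\ge\sqrt{2(1+\sigma_u^2)y/N}+2y/N\Big)\le2e^{-y}.\tag{B.2}$$
Taking $y=Nz^2/16$ gives
$$\mathbb P(|\hat\sigma_u-\sigma_u|\ge z)\le2e^{-Nz^2/16},\qquad0\le z\le1.\tag{B.3}$$

Call a pair *weak* if $|\sigma_u|\le n^{-1/2}$, and let $\mathcal W$ be the set of weak pairs. Any set $H$ contains at most $nQ_H$ other pairs. If $\Sigma\in\mathcal F_q(R)$, at most $s$ pairs are not weak.

**Lemma B.1.** *Let $t\in\{0\}\cup[1,n]$ and $\Sigma\in\mathcal F_q(R)$. Then $\mathbb P(u\in S_t)\le2e^{-8t}$ for $u\in\mathcal W$, and*
$$\|Q-Q_{S_t}\|_2\lesssim R(t/n)^{1-q/2}.$$

*Proof.* The case $t=0$ is trivial. For $1\le t\le n$, we have $n^{-1/2}+2\sqrt{8t/N}+16t/N\le\tau_t$, so (B.2) gives the first claim. By Minkowski's inequality,
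$$\|Q-Q_{S_t}\|_2\le\sum_u\sigma_u^2\,\mathbb P(u\notin S_t)^{1/2}.$$
If $|\sigma_u|\le2\tau_t$, the summand is at most $4|\sigma_u|^q\tau_t^{2-q}$. Otherwise, (B.3) bounds it by
$$\sqrt2\,\sigma_u^2e^{-N\sigma_u^2/128}\lesssim1/n\le|\sigma_u|^q\tau_t^{2-q}.$$
Summing over $u$ proves the second claim. $\square$

Let $\Xi'=\hat\Sigma'-\Sigma$ and $\Xi''=\hat\Sigma''-\Sigma$. Then $T(H)-Q_H=\Lambda(H)+W(H)$, where
$$\Lambda(H)=\langle\Sigma_H,\Xi'+\Xi''\rangle,\qquad W(H)=\sum_{u\in H}\Xi'_u\Xi''_u .$$
Put $h_i=(\Sigma^2)_{ii}$. Since $\Sigma^2\preceq\|\Sigma\|\Sigma$, we have $h_i\le\|\Sigma\|\le1+\sqrt Q$. Also $\sum_ih_i=p+Q$.

**Lemma B.2.** *Let the second and third blocks have any common size $N\le n$. For a fixed set $H$,*
$$\mathbb E\Lambda(H)^2\le\frac{4\|\Sigma\|^2Q_H}N,\qquad\mathbb EW(H)^2\le\frac4{N^2}\sum_{(i,j)\in H}h_ih_j.\tag{B.4}$$
*If $S$ is independent of these blocks and $\mathbb P(u\in S)\le\pi\le2$ for all $u\in\mathcal W$, then*
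$$\mathbb E(T(S)-Q_S)^2\lesssim\frac{n^2}{N^2}\Big\{\frac{Q+Q^2}n+\frac{\pi p^2}{n^2}\Big\}.\tag{B.5}$$

*Proof.* The bound for $\Lambda$ follows from (B.1). For $u=(i,j)$ and $v=(k,l)$, Wick's formula gives
$$\Gamma_{uv}:=\mathbb E\,\Xi'_u\Xi'_v=(\sigma_{ik}\sigma_{jl}+\sigma_{il}\sigma_{jk})/N.$$
By independence, $\mathbb EW(H)^2=\sum_{u,v\in H}\Gamma_{uv}^2$. Since $\sum_v\Gamma_{uv}^2\le4h_ih_j/N^2$, this proves (B.4). To obtain (B.5), condition on $S$ and separate the weak pairs from the others:
$$\mathbb E\sum_{(i,j)\in S}h_ih_j\le\pi(p+Q)^2+nQ\|\Sigma\|^2.\qquad\square$$

*Proof of Theorem 3.1.* If $n\le2$ or $K\le\Delta(p)$, the zero estimator has risk at most $K^2\le2\psi_{n,p}$.

Otherwise, (3.1) forces $s\ge2$ and $K\ge2/n$. Then $\psi_{n,p}\asymp(K+K^2)/n+\Delta(p)^2$. If $\Delta(p)=p/n$, apply (B.5) with $S=S_0$.

In the remaining case, $R(L(p)/n)^{1-q/2}=\Delta(p)<K\le R$, so $t=L(p)$ lies in $[1,n]$. Lemma B.1 gives $\|Q-Q_{S_t}\|_2\lesssim\Delta(p)$. It also allows $\pi=2e^{-2t}$ in (B.5), and then $\pi p^2/n^2\le2s^2/n^2\le2\Delta(p)^2$. $\square$

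*Proof of Proposition 4.1.* The lower bound is Theorem 3.2. For the upper bound, use zero if $n<100$ or $K\le\Delta(p)$.

Otherwise, an orthogonal transformation of the sample produces $n-1$ i.i.d. centered vectors with the same covariance. Form three blocks of size $N=\lfloor(n-1)/3\rfloor$, and divide every coordinate by its empirical standard deviation in the first block. The resulting data have a law free of $\Theta$, so we may take $\Theta=I_p$. Let $\omega_i=1/\hat\sigma_{ii}$. With $t\in\{0,L(p)\}$ chosen as for $\hat Q^*$, use
$$\tilde Q=\sum_{(i,j)\in S}\omega_i\omega_j\hat\sigma'_{ij}\hat\sigma''_{ij},\qquad S=\{(i,j):\sqrt{\omega_i\omega_j}\,|\hat\sigma_{ij}|\ge\kappa\tau_t\}.$$
Since $N/\omega_i\sim\chi^2_N$ and $N\ge33\vee n/5$, we have $\|\omega_i\|_8\lesssim1$ and $\|\omega_i-1\|_4\lesssim n^{-1/2}$. By the chi-square Chernoff bound, we can choose an absolute $\kappa\ge1$ such that $\mathbb P(\omega_i\notin[1/\kappa,\kappa])\le e^{-8n}$.

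A weak pair is then selected with probability at most $4e^{-8t}$. A pair with $|\sigma_u|>2\kappa^2\tau_t$ is missed with probability at most $4e^{-N\sigma_u^2/64}$. So the bound on $\|Q-Q_S\|_2$ in Lemma B.1 still holds.

Given the first block, the mean of $\tilde Q$ differs from $Q_S$ by at most $\sum_{i\neq j}\sigma_{ij}^2|\omega_i\omega_j-1|$. This has $L^2$ norm at most $CQ/\sqrt n$. For the conditional variance, put $g_{(i,j)}=\omega_i\omega_j$. Using $2g_ug_v\le g_u^2+g_v^2$, the bounds (B.4) hold with the summand of each pair $u$ multiplied by $g_u^2$. Finally,
$$\mathbb E[g_u^2\mathbf 1\{u\in S\}]\lesssim\mathbb P(u\in S)^{1/2}.$$
Thus (B.5) holds for $\tilde Q$ with $\pi=2e^{-4t}$, and we conclude as for Theorem 3.1. $\square$

## Appendix C. Proofs of Theorems 4.1 and 4.2

We must control all thresholds at once without losing a logarithm in the parametric term. Let
$$Z=\max_{0\le t\le J}\big(|T(S_t)-Q_{S_t}|-\lambda_t\big)_+ .$$

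**Lemma C.1.** *Under the assumptions of Theorem 4.1, $\mathbb EZ^2\lesssim(Q+Q^2)/n+n^{-2}$.*

*Proof.* We use two standard results.

- A polynomial $f$ of degree at most four in Gaussian variables satisfies $\|f\|_8\lesssim\|f\|_2$ [Janson (1997), Theorem 5.10].
- Suppose $r_l\ge0$ and $\mathbb E(\sum_{i<l\le j}\xi_l)^4\le(\sum_{i<l\le j}r_l)^2$ for all $i<j$. Then $\mathbb P(\max_j|\sum_{l\le j}\xi_l|\ge z)\lesssim z^{-4}(\sum_lr_l)^2$ [Billingsley (1999), Theorem 10.2]. Integrating, the maximum has second moment at most $C\sum_lr_l$.

Let $\Pi$ project onto the eigenspaces of $\Sigma$ with eigenvalue at most 2. Put $\Sigma^\circ=\Pi\Sigma$, $F'=\Pi\Xi'\Pi$ and $F''=\Pi\Xi''\Pi$. Then
$$\|\Sigma^\circ\|\le2,\qquad\|\Sigma-\Sigma^\circ\|_{\mathsf F}^2\le4Q,\tag{C.1}$$
because $z^2\le4(z-1)^2$ for $z>2$. Define
$$W^\circ(H)=\sum_{u\in H}F'_uF''_u,\qquad V(H)=W(H)-W^\circ(H),\qquad U(H)=\Lambda(H)+W(H\setminus\mathcal W).$$
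We bound in turn the three terms of
$$T(S_t)-Q_{S_t}=U(S_t)+W^\circ(S_t\cap\mathcal W)+V(S_t\cap\mathcal W).$$

*Step 1: the term $U$.* For fixed $H$, (B.4) and $|H\setminus\mathcal W|\le nQ_H$ give $\mathbb EU(H)^2\lesssim\|\Sigma\|^2Q_H/n$. Hence $\mathbb EU(H)^4\lesssim(\|\Sigma\|^2Q_H/n)^2$. Both $U(H)$ and $Q_H$ are additive in $H$. Condition on the first block and apply the maximal inequality along $\varnothing\subset S_J\subset\dots\subset S_0$. This gives
$$\mathbb E\max_tU(S_t)^2\lesssim\|\Sigma\|^2Q/n\lesssim(Q+Q^2)/n .$$

*Step 2: the term $W^\circ$.* Let $y=4x$. Since $x\le n$, (B.1) with $\Omega=\Sigma^\circ$ gives
$$\|\langle G,F'\rangle\|_y\lesssim\|G\|_{\mathsf F}\sqrt{x/n},\tag{C.2}$$
and the same holds for $F''$. If $|H|\le y$, the unit sphere of $\mathbb R^H$ has a $1/2$-net with at most $5^y$ points. Taking the maximum in (C.2) over this net costs a factor at most 5. Thus $\big\|\|F'_H\|_{\mathsf F}\big\|_y\lesssim\sqrt{x/n}$.

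A general $H$ splits into at most $1+|H|/x$ such sets. Minkowski's inequality in $L^{y/2}$ then gives $\big\|\|F'_H\|_{\mathsf F}\big\|_y^2\lesssim(|H|+x)/n$. Conditioning on $F'$ and applying (C.2) to $F''$, we obtain
$$\|W^\circ(H)\|_y\le C_1\sqrt{x(|H|+x)}/n .$$
Take $C_0\ge eC_1$ and put $\lambda'_t=C_0\sqrt{x(|S_t|+x)}/n$. Conditioning on the first block and using $(|z|-\lambda)_+^2\le|z|^y\lambda^{2-y}$, we find
$$\mathbb E\big(|W^\circ(S_t\cap\mathcal W)|-\lambda'_t\big)_+^2\le e^{-y}\,\mathbb E(\lambda'_t)^2\lesssim\frac{x}{p^2n^2}.$$
Since $x\le p$, the sum over $0\le t\le J$ is at most $C/n^2$.

*Step 3: the term $V$.* The vectors $\Pi X_k$ and $(I-\Pi)X_k$ are independent. So, for fixed $H$, $W^\circ(H)$ is the conditional expectation of $W(H)$ given all the $\Pi X_k$. Define $\Gamma^\circ$ as $\Gamma$, with $\Sigma^\circ$ in place of $\Sigma$. Then
$$\mathbb EV(H)^2=\sum_{u,v\in H}\{\Gamma_{uv}^2-(\Gamma^\circ_{uv})^2\}\le\sum_{u\in H}c_u,\qquad c_u:=\sum_v|\Gamma_{uv}^2-(\Gamma^\circ_{uv})^2|.$$
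The formula for $\Gamma$ gives
$$\|\Gamma-\Gamma^\circ\|_{\mathsf F}\le4\|\Sigma\|_{\mathsf F}\|\Sigma-\Sigma^\circ\|_{\mathsf F}/N,\qquad\|\Gamma+\Gamma^\circ\|_{\mathsf F}\le4\|\Sigma\|_{\mathsf F}^2/N .$$
By the Cauchy–Schwarz inequality and (C.1),
$$c_*:=\sum_uc_u\lesssim(p+Q)^{3/2}Q^{1/2}/n^2 .$$
Write $V_t=V(S_t\cap\mathcal W)$. Condition on the first block, compare moments, and apply Lemma B.1. This gives
$$\mathbb EV_t^2\le2e^{-8t}c_*,\qquad\mathbb EV_t^8\lesssim\mathbb E\Big(\sum_{u\in S_t\cap\mathcal W}c_u\Big)^4\le2e^{-8t}c_*^4 .$$
If $Q\ge p$, the first bound is at most $Ce^{-8t}Q^2/n^2$. If $Q<p$, the second yields
$$\mathbb E\big(|V_t|-pe^{-t}/n\big)_+^2\le(ne^t/p)^6\,\mathbb EV_t^8\lesssim e^{-2t}Q^2/n^2 .$$
In either case, $\sum_t\mathbb E(|V_t|-pe^{-t}/n)_+^2\lesssim Q^2/n^2$. Since $\lambda_t=\lambda'_t+pe^{-t}/n$, the three steps prove the lemma. $\square$

*Proof of Theorem 4.1.* Put $B_t=Q-Q_{S_t}+2\lambda_t$. By construction, $\hat Q_{\rm ad}-Q\le Z$ and $Q-\hat Q_{\rm ad}\le K\wedge(B_t+Z)$ for each $t$. Therefore
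$$\|\hat Q_{\rm ad}-Q\|_2\le\|Z\|_2+\big(K\wedge\min_t\|B_t\|_2\big).\tag{C.3}$$
For $t=0$, we have $B_0\lesssim\bar p/n$. Next take $t=\lceil L(\bar p)\rceil\wedge J$. Then $1\le t\le2L(\bar p)$ and $\bar pe^{-t}\le s+\sqrt x$. Lemma B.1 gives $\mathbb E|S_t|\le2p^2e^{-8t}+s$, so $\|\lambda_t\|_2\lesssim(s+x)/n$. Adding the second bound of that lemma, we obtain
$$\min_t\|B_t\|_2\lesssim\Delta(\bar p)+x/n .$$

We claim that $K\wedge(x/n)\lesssim\Delta(\bar p)$. Since $\bar p\ge x$, only the first term in the definition of $\Delta(\bar p)$ needs checking. If $s\ge x$, this term is at least $x/n$. If $s<x$, then $\bar p/s\ge\sqrt p$, so $L(\bar p)\ge x/3$ and
$$R\Big(\frac{L(\bar p)}n\Big)^{1-q/2}\ge\frac13K^{q/2}\Big(\frac xn\Big)^{1-q/2}\ge\frac13\Big(K\wedge\frac xn\Big).$$
This proves the claim. By (C.3) and Lemma C.1, the risk is at most a constant times
$$\frac{K+K^2}n+\{K\wedge\Delta(\bar p)\}^2+\frac1{n^2}.$$
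As $K/n\le K^2+n^{-2}$, this is at most $C(\psi_{n,\bar p}+n^{-2})$. If $s\ge2$, then $K\ge2/n$ and $\psi_{n,\bar p}\ge n^{-2}$. $\square$

*Proof of Theorem 4.2.* Let $r^2$ be the maximal risk. By Theorem 3.2, it suffices to prove $r\gtrsim K\wedge\Delta(\bar p)$. That theorem already gives this whenever $\Delta(\bar p)\lesssim\Delta(p)$, and in particular when $p$ is below an absolute constant.

If $s\le p^{3/4}$, then $L(p)\ge x/5$, so $L(\bar p)\le L(p)+\frac12\log x\le4L(p)$. Also $sL(p)\le2p$. Hence $\Delta(\bar p)\le8\Delta(p)$, and this case is covered too.

It remains to treat large $p$ and $s>p^{3/4}$. By (3.1), $K\wedge\Delta(\bar p)\ge p^{3/4}/n$. Proposition 3.1 now gives
$$r\ge\frac{K\wedge\Delta(\bar p)}{3600}-\frac{2p^{5/8}}n\ge\frac{K\wedge\Delta(\bar p)}{7200}.\qquad\square$$

## Appendix D. Proof of Theorem 4.3

Let $a_*=2\sqrt{\log p/n}$. The asserted risk is $(1+o(1))(Ra_*^{2-q}/2)^2$. Fix $\varepsilon\in(0,1/10)$. In this appendix, the terms $O(\cdot)$ and $o(\cdot)$ may depend on $\varepsilon$ and $q$.

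*Upper bound.* Give the second and third blocks size $N=\lfloor\varepsilon n\rfloor$, and the first block size $n-2N$. Let $\tau=(1+2\varepsilon)a_*$ and $S=\{u:|\hat\sigma_u|\ge\tau\}$.

Apply (B.2) to the first block with $y=2\log p$. Since $(1-2\varepsilon)^{-1/2}<1+2\varepsilon$, each weak pair is selected with probability at most $2p^{-2}$ for large $n$. By (B.5) and the third assumption,
$$\|T(S)-Q_S\|_2=O(R/\sqrt n)=o(Ra_*^{2-q}).$$

Pairs with $|\sigma_u|\le(1+\varepsilon)\tau$ contribute to $Q-Q_S$ an amount between $0$ and $\beta:=R\{(1+\varepsilon)\tau\}^{2-q}$. There are at most $R\tau^{-q}$ other pairs. Missing one of them requires $|\hat\sigma_u-\sigma_u|\ge\varepsilon|\sigma_u|/2$, so (B.3) gives $\sigma_u^2\mathbb P(u\notin S)^{1/2}=O(1/n)$. Their total contribution therefore has $L^2$ norm $O(R\tau^{-q}/n)=o(Ra_*^{2-q})$. It follows that, uniformly on $\mathcal F_q(R)$,
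$$\|T(S)+\beta/2-Q\|_2\le\beta/2+o(Ra_*^{2-q}).$$
Letting $n\to\infty$ and then $\varepsilon\to0$ proves the upper bound.

*Lower bound.* Put $a=(1-\varepsilon)a_*$, $k=\lfloor R/(2a^q)\rfloor$ and $m=\lfloor p/(2k)\rfloor$. The assumptions give $k\to\infty$, $k=p^{o(1)}$ and $m=p^{1-o(1)}$.

Form $k$ disjoint groups of $2m$ coordinates, and split each into two halves. Independently in each group, pick one coordinate uniformly from each half and give these two coordinates correlation $a$. All other correlations are zero. This prior is supported on $\mathcal F_q(R)$, and on its support $Q=2ka^2=(1+o(1))Ra^{2-q}$.

Under $I_p$, let $Y_1,\dots,Y_m,Y'_1,\dots,Y'_m\in\mathbb R^n$ be the data columns of one group. The likelihood ratio of the mixture in this group is
$$\bar\ell=m^{-2}\sum_{i,j}\ell(Y_i,Y'_j),$$
where $\ell$ is the likelihood ratio for $n$ bivariate observations with correlation $a$. The marginals do not depend on $a$, so $\ell$ has conditional mean one given either argument. Gaussian integration gives
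$$\mathbb E\ell^{1+\varepsilon}=(1-a^2)^{-n\varepsilon/2}(1-\varepsilon^2a^2)^{-n/2}=p^{2\varepsilon(1+\varepsilon)(1-\varepsilon)^2+o(1)}.$$

The inequality of von Bahr and Esseen (1965) states that $\mathbb E|\sum\xi_i|^r\le2\sum\mathbb E|\xi_i|^r$ for independent centered variables and $1\le r\le2$. Apply it to the sum over $i$ given all the $Y'_j$, and then to the sum over $j$ given $Y_i$. Since $(1+\varepsilon)(1-\varepsilon)^2\le1-\varepsilon$, we get
$$\mathbb E|\bar\ell-1|^{1+\varepsilon}\le4m^{-2\varepsilon}\,\mathbb E|\ell-1|^{1+\varepsilon}\le8m^{-2\varepsilon}\,\mathbb E\ell^{1+\varepsilon}\le p^{-2\varepsilon^2+o(1)}.$$
For large $n$, the total variation distance within one group is thus at most $p^{-\varepsilon^2}$. The groups are independent under both laws, so the full distance is at most $kp^{-\varepsilon^2}\to0$. By (3.4), the minimax risk is at least $(1-o(1))(Ra^{2-q}/2)^2$. Letting $\varepsilon\to0$ completes the proof. $\square$
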